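# Smooth Lyapunov functions for integral input-to-state stability of hybrid systems: an exact characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which hybrid systems admit a smooth Lyapunov function for integral input-to-state stability (iISS). One exists if and only if iISS survives small state perturbations. It exists also if and only if the unforced system is globally asymptotically stable and no relaxed solution of bounded energy escapes. We assume neither convexity with respect to the input nor that the flow and jump sets cover the state space. Under a growth condition, which can always be met by enlarging the gain, the supply rate equals the gain of the trajectory estimate. In contrast, iISS alone is not sufficient: we give a counterexample to the converse theorem of Noroozi, Khayatian and Geiselhart. We then identify classes, including sampled-data systems, for which iISS does suffice. As an application, every locally Lipschitz system that is integral input-output-to-state stable has a smooth Lyapunov function, which answers a question of Ingalls.

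**Index Terms:** Integral input-to-state stability, hybrid systems, converse Lyapunov theorems, relaxation, robustness.

## I. Introduction

Integral input-to-state stability (iISS), introduced by Sontag [1], bounds the state of a system by a decaying transient plus the energy of the input. For locally Lipschitz differential equations, Angeli, Sontag and Wang [2] proved that it is equivalent to the existence of a smooth Lyapunov function. The discrete-time case was treated in [3], and characterizations through bounded-energy properties were found in [4], [5]. For the version with outputs (iIOSS), Ingalls [6] constructed a continuous Lyapunov function, and a smooth one when the input values lie in a compact set. He left the general smooth case open.

For hybrid systems in the framework of [7], Cai and Teel [8] characterized input-to-state stability under a convexity condition on the flow map, and showed that this condition cannot simply be omitted. Noroozi, Khayatian and Geiselhart [9, Theorem 9] state that iISS is equivalent to the existence of a smooth iISS-Lyapunov function under two hypotheses:

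- *convexity:* the velocities produced at a given state by inputs of norm at most $\epsilon$ form a convex set, for every $\epsilon$;
- *covering:* the flow and jump sets of the unforced system cover the state space.

Liu and Russo [10] later proved that iISS is equivalent to 0-input uniform global asymptotic stability plus a uniform bounded-energy bounded-state property, using a nonsmooth Lyapunov function. Systems with memory are considered in [11], again under a convexity assumption.

One would like to remove both hypotheses from the theorem of [9]. This is impossible, because its converse part fails even when they hold (Theorem 11). Convexity lets one replace a mixture of inputs by a single input of no larger magnitude, but that input may use far more energy.

This paper gives the exact replacement (Theorem 8). Without either hypothesis, and for set-valued dynamics, a smooth iISS-Lyapunov function exists if and only if iISS is robust, and if and only if it holds for a relaxation in which velocity and energy are convexified together. The theorem preserves the gain. It also shows that the weak-convergence characterization proposed in the conclusions of [9] is valid for relaxed solutions, whereas it fails for ordinary ones (Example 13). For convex systems, Lipschitz differential equations and sampled-data systems, we prove that iISS itself is sufficient. The Lipschitz result allows outputs and settles the question in [6].

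The link between robustness and smooth Lyapunov functions follows the pattern established by Teel and Praly [12]. Writing the Lyapunov function as a semi-proper function plus a proper storage function comes from [2]. The main new step is the construction of the storage function. We append an energy budget to the state, apply the converse theorem of Cai, Teel and Goebel [13], and average over the budget.

Section II fixes notation, and Section III defines the systems, the stability notions and the relaxation. Section IV contains the characterization and the counterexamples. Section V treats the classes for which iISS suffices, and Section VI concludes.

## II. Notation

We write $\overline{\mathbb B}$ for the closed unit ball and $\operatorname{co}$ for the convex hull. *Smooth* means $C^\infty$. The classes $\mathcal K$, $\mathcal K_\infty$, $\mathcal{KL}$ and $\mathcal{PD}$ (positive definite) have their usual meaning [14].

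Throughout, $\mathcal X\subset\mathbb R^n$ is open and $\mathcal A\subset\mathcal X$ is nonempty and compact. A *proper indicator* is a continuous function $\mathcal X\to\mathbb R_{\ge0}$ that vanishes exactly on $\mathcal A$ and has compact sublevel sets. We fix one, $\omega$. A continuous $V$ is a proper indicator if and only if $\alpha_1(\omega)\le V\le\alpha_2(\omega)$ for some $\alpha_1,\alpha_2\in\mathcal K_\infty$. A set is called *bounded* if $\omega$ is bounded on it.

If $V$ is a proper indicator and $\rho\ge0$ is continuous and positive off $\mathcal A$, then

$$\varrho(r):=\min\Big\{1,\ r,\ \inf_{x\in\mathcal X}\big(\rho(x)+|V(x)-r|\big)\Big\}\tag{1}$$

is 1-Lipschitz, belongs to $\mathcal{PD}$, and satisfies $\varrho(V(x))\le\rho(x)$.

## III. Hybrid Systems and Stability Definitions

We study systems

$$\mathcal H:\qquad \dot x\in F(x,u),\ \ (x,u)\in\mathcal C;\qquad\quad x^+\in G(x,u),\ \ (x,u)\in\mathcal D,\tag{2}$$

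under the following *Standing Assumptions*.

- **A1)** $\mathcal U\subset\mathbb R^m$ is closed and contains $0$. The sets $\mathcal C,\mathcal D$ are closed in $\mathcal X\times\mathcal U$.
- **A2)** $F:\mathcal C\rightrightarrows\mathbb R^n$ and $G:\mathcal D\rightrightarrows\mathcal X$ have nonempty values and closed graphs. They map compact sets into compact subsets of $\mathbb R^n$ and $\mathcal X$, respectively. The set $F(x,0)$ is convex whenever $(x,0)\in\mathcal C$.

Continuous single-valued maps always satisfy A2).

Hybrid time domains and hybrid arcs are as in [7]. A *solution* is a hybrid arc $x$ together with an input $u$ on the same domain, measurable in $t$, that satisfies the flow condition for almost all $t$ and the jump condition at every jump. It is *complete* if its domain is unbounded. Arcs with a one-point domain count as solutions, which affects none of the stability notions. A *tail* of a solution is obtained by restarting it at a point of its domain.

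For a hybrid signal $w$, let $\mathcal I_{t,j}(w)$ be the integral of $w$ over the flows up to $(t,j)$ plus the sum of its values just before the jumps up to $(t,j)$. Thus $\mathcal I_{t,j}(1)=t+j$.

### A. Stability notions

The system is *0-input pre-stable* if solutions with $u=0$ that start near $\mathcal A$ remain near $\mathcal A$, in the usual $\epsilon$–$\delta$ sense. It is *0-input globally pre-asymptotically stable (pre-GAS)* if, in addition, all solutions with $u=0$ are bounded and the complete ones converge to $\mathcal A$.

A *gain* is a pair $\gamma=(\gamma_1,\gamma_2)$ of $\mathcal K_\infty$ functions. The *energy* of a solution is

$$E(t,j):=\int_0^t\gamma_1(|u|)\,ds+\sum_{\text{jumps up to }(t,j)}\gamma_2(|u|).\tag{3}$$

We consider solutions for which $E(t,j)$ is finite at every point of the domain. In [9], inputs are also required to be locally essentially bounded. Only Theorem 17 and Corollary 18 depend on this choice, and only when $\mathcal U$ is unbounded.

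The gain is *admissible* if there is a continuous $M:\mathcal X\to\mathbb R_{\geq 0}$ with

$$|v|\le M(x)\big(1+\gamma_1(|u|)\big)\qquad\forall (x,u)\in\mathcal C,\ v\in F(x,u).\tag{4}$$

If $\mathcal U$ is bounded, every gain is admissible. In general, every gain is dominated by an admissible one. It is enough that, for $r\ge1$,
$$\gamma_1(r)\ge\sup\{|v|:v\in F(x,u),\ \omega(x)\le r,\ |u|\le r\}.$$

**Definition 1.** $\mathcal H$ is *pre-iISS with gain $\gamma$* if there are $\alpha\in\mathcal K_\infty$ and $\beta\in\mathcal{KL}$ such that all solutions satisfy

$$\alpha(\omega(x(t,j)))\le\beta\big(\omega(x(0,0)),t+j\big)+E(t,j).\tag{5}$$

**Definition 2.** Let $\rho:\mathcal X\to\mathbb R_{\ge0}$ be continuous and zero on $\mathcal A$. A *storage function with gain $\gamma$ and rate $\rho$* is a smooth proper indicator $V$ such that

$$\langle\nabla V(x),v\rangle\le-\rho(x)+\gamma_1(|u|)\qquad\forall(x,u)\in\mathcal C,\ v\in F(x,u),\tag{6}$$

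$$V(g)-V(x)\le-\rho(x)+\gamma_2(|u|)\qquad\forall(x,u)\in\mathcal D,\ g\in G(x,u).\tag{7}$$

It is an *iISS-Lyapunov function* if $\rho>0$ off $\mathcal A$. The rate $\rho$ is *0-input detectable* if every complete solution with $u=0$ that stays in $\rho^{-1}(0)$ converges to $\mathcal A$.

By (1), the rate of an iISS-Lyapunov function can be taken of the form $\alpha_3\circ\omega$ with $\alpha_3\in\mathcal{PD}$, as in [9].

Next we recall the perturbations used in [9]. A *perturbation radius* is a continuous $\sigma:\mathcal X\to\mathbb R_{\ge0}$, positive off $\mathcal A$, such that $B_\sigma(x):=x+\sigma(x)\overline{\mathbb B}\subset\mathcal X$. The system $\mathcal H_\sigma$ has the maps

$$F_\sigma(x,u):=\overline{\operatorname{co}}\,\{v\in F(y,u):y\in B_\sigma(x),\ (y,u)\in\mathcal C\}+\sigma(x)\overline{\mathbb B},$$

$$G_\sigma(x,u):=\{z\in B_\sigma(g):g\in G(y,u),\ y\in B_\sigma(x),\ (y,u)\in\mathcal D\}.$$

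Its flow and jump sets are the sets on which these maps are nonempty.

**Definition 3.** $\mathcal H$ is *robustly pre-iISS with gain $\gamma$* if $\mathcal H_\sigma$ is pre-iISS with gain $\gamma$ for some perturbation radius $\sigma$.

### B. The relaxation

Let $\gamma$ be admissible. We parametrize flows by elapsed time plus energy, a device from the theory of unbounded controls [15]. Put

$$P:=\Big\{\Big(x,\ \frac{v}{1+\gamma_1(|u|)},\ \frac{\gamma_1(|u|)}{1+\gamma_1(|u|)}\Big):(x,u)\in\mathcal C,\ v\in F(x,u)\Big\},$$

and let $\overline P$ be its closure in $\mathcal X\times\mathbb R^n\times[0,1]$. Define

$$\hat F(x):=\operatorname{co}\{(v,c):(x,v,c)\in\overline P\},\qquad \hat G(x):=\{(g,\gamma_2(|u|)):(x,u)\in\mathcal D,\ g\in G(x,u)\}.$$

**Definition 4.** A *relaxed solution* is a hybrid arc $(x,E)$ with $E(0,0)=0$ that solves

$$(\dot x,\dot E)\in\hat F(x),\qquad (x^+,E^+-E)\in\hat G(x).\tag{8}$$

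We call $E$ its energy, and reset it to zero when passing to a tail. The solution *escapes* if its domain has no last point and $\omega(x(t,j))\to\infty$ as $t+j$ increases to its supremum.

We will use three properties.

- **R1)** $\hat F$ has convex values. Over any compact subset of $\mathcal X$, the graph of $\hat F$ is compact, and so is the part of the graph of $\hat G$ on which $c\le r$, for each $r$. This follows from (4), Carathéodory's theorem, A2) and $\gamma_2\in\mathcal K_\infty$.
- **R2)** $(v,0)\in\hat F(x)$ if and only if $(x,0)\in\mathcal C$ and $v\in F(x,0)$. Indeed, a convex combination with $c=0$ involves only points of $\overline P$ with $c=0$, and these are limits with $u\to0$. The analogous statement for $\hat G$ is clear. In particular, 0-input solutions of $\mathcal H$ are relaxed solutions with $E\equiv0$.
- **R3)** Inequality (6) is equivalent to
$$\langle\nabla V(x),v\rangle\le-(1-c)\rho(x)+c\qquad\forall x\in\mathcal X,\ (v,c)\in\hat F(x).\tag{9}$$
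To see this, divide (6) by $1+\gamma_1(|u|)$, and note that (9) is continuous in $x$ and affine in $(v,c)$.

## IV. Main Results

We need three lemmas. The first is the converse theorem of Cai, Teel and Goebel.

**Lemma 5** ([13, Theorems 3.13 and 3.14]). *Consider a system without inputs on an open state space, satisfying A1) and A2) with $\mathcal U=\{0\}$. If a compact set is pre-GAS, then it has a smooth proper indicator $V$ such that $\langle\nabla V(x),v\rangle\le-V(x)$ for all $x$ in the flow set and $v\in F(x)$, and $V(g)\le e^{-1}V(x)$ for all $x$ in the jump set and $g\in G(x)$.*

**Lemma 6.** *Let $\mathcal S$ be a family of hybrid arcs $(x,E)$, closed under taking tails, with $E$ nondecreasing and $E(0,0)=0$. Let $W,\rho:\mathcal X\to\mathbb R_{\ge0}$ be continuous, with $W=0$ on $\mathcal A$, $W\ge\kappa\circ\omega$ for some $\kappa\in\mathcal K$, and $\rho>0$ off $\mathcal A$. Suppose that all members of $\mathcal S$ satisfy*

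$$W(x(t,j))+\mathcal I_{t,j}(\rho(x))\le W(x(0,0))+E(t,j),\tag{10}$$

*and that for every $r>0$*

$$B(r):=\sup\{\omega(x(t,j)):(x,E)\in\mathcal S,\ \omega(x(0,0))\le r,\ E(t,j)\le r\}<\infty.\tag{11}$$

*Then (5) holds on $\mathcal S$ for some $\alpha,\beta$. If $W$ is a proper indicator, (11) follows from (10).*

*Proof.* See Appendix A. ∎

**Lemma 7.** *Let $\gamma$ be admissible, let $(x,E)$ solve the differential inclusion in (8) on $[0,S]$ with $S>0$, and let $\delta>0$. There exist $d\in(0,S]$, a continuous piecewise affine $\tilde x:[0,d]\to\mathcal X$ and a piecewise constant $(y,u):[0,d]\to\mathcal C$ such that $\dot{\tilde x}\in F(y,u)$ almost everywhere and*

- *(a) $\tilde x(0)=x(0)$ and $|\tilde x(d)-x(S)|\le\delta$;*
- *(b) $|\tilde x-y|\le\delta$, and both $\tilde x$ and $y$ stay within $\delta$ of $x([0,S])$;*
- *(c) $\int_0^d(1+\gamma_1(|u|))\,dt=S$ and $\big|\int_0^d\gamma_1(|u|)\,dt-(E(S)-E(0))\big|\le\delta$.*

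*Proof.* See Appendix B. ∎

We can now state the characterization.

**Theorem 8.** *Let the Standing Assumptions hold, and let $\gamma$ be an admissible gain. The following are equivalent.*

- *(i) $\mathcal H$ is robustly pre-iISS with gain $\gamma$.*
- *(ii) $\mathcal H$ has a smooth iISS-Lyapunov function with gain $\gamma$.*
- *(iii) $\mathcal H$ has a storage function with gain $\gamma$ and a 0-input detectable rate.*
- *(iv) $\mathcal H$ is 0-input pre-GAS and has a storage function with gain $\gamma$ and rate $\rho\equiv0$.*
- *(v) An estimate (5) holds for all relaxed solutions.*
- *(vi) $\mathcal H$ is 0-input pre-stable, and each relaxed solution of bounded energy is bounded if it is not complete, and satisfies $\liminf_{t+j\to\infty}\omega(x(t,j))=0$ if it is complete.*
- *(vii) $\mathcal H$ is 0-input pre-GAS, and no relaxed solution of bounded energy escapes.*

*Proof.* The implications (ii)⇒(i), (i)⇒(vii) and (vii)⇒(ii) are proved in Subsections B, C and D. Here we prove (ii)⇒(iii)⇒(iv)⇒(vii) and (ii)⇒(v)⇒(vi)⇒(vii).

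(ii)⇒(iii) holds because $\rho^{-1}(0)=\mathcal A$.

(iii)⇒(iv). The storage function $V$ does not increase along 0-input solutions, which gives pre-stability and boundedness. Let $x$ be a complete 0-input solution, and let $r$ be the limit of $V$ along it. The omega-limit set of $x$ is nonempty and weakly invariant [7, Proposition 6.21]. Hence it contains a complete 0-input solution $y$, and $V(y)\equiv r$. By (6) and (7), $\mathcal I_{t,j}(\rho(y))=0$ for all $(t,j)$. Each point of $\operatorname{dom}y$ lies in a nondegenerate flow interval or precedes a jump, so $\rho(y)\equiv0$. Detectability gives $r=0$. Finally, (6) and (7) remain true when $\rho$ is replaced by $0$.

(iv)⇒(vii). By (7) and (9), $V(x(t,j))\le V(x(0,0))+E(t,j)$ along relaxed solutions.

(ii)⇒(v). We may assume $\rho\le1$. The right side of (9) is then at most $-\rho(x)+2c$, and Lemma 6 applies to $V/2$.

(v)⇒(vi). Pre-stability and boundedness follow from (5). For a complete solution of bounded energy, apply (5) to its tails, whose total energies tend to zero.

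(vi)⇒(vii). Escape is clearly excluded. A complete 0-input solution comes arbitrarily close to $\mathcal A$. By pre-stability it converges to $\mathcal A$, and so it is bounded. ∎

**Remark 9.** Items (i)–(iv) are preserved when the gain is enlarged, and every gain is dominated by an admissible one. Hence, under A1) and A2) alone, *$\mathcal H$ has a smooth iISS-Lyapunov function if and only if it is robustly pre-iISS.* Items (vi) and (vii) are analogues of the characterizations in [5]. They require no uniformity over solutions.

For ordinary solutions we have the following gain-preserving form of the result of Liu and Russo [10], which we need for the examples.

**Proposition 10.** *Let $\gamma$ be admissible and let $\mathcal H$ be 0-input pre-GAS. If the solutions of $\mathcal H$ satisfy (11), then $\mathcal H$ is pre-iISS with gain $\gamma$.*

*Proof.* By R3), the function $W$ of Lemma 14 below satisfies (6) and (7) with the rate $\rho_0$. Apply Lemma 6. ∎

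### A. Counterexamples

The word "robustly" cannot be removed from (i), even for a differential equation that is affine in a bounded scalar input. The third equation below uses the mechanism of Pliś's example on the failure of relaxation [16].

**Theorem 11.** *Let $\gamma_1\in\mathcal K_\infty$ satisfy $\limsup_{s\to0^+}\gamma_1(s)/s=\infty$. There is a smooth $\lambda:\mathbb R\to(0,1]$ such that the system*

$$\begin{aligned}\dot x_1&=1-x_1\max\{x_3,0\},\\ \dot x_2&=-x_2+u-\lambda(x_1),\\ \dot x_3&=\big(\sqrt{|x_3|}+|x_2|\big)(1-x_3),\end{aligned}\tag{12}$$

*with $\mathcal U=[-1,1]$, $\mathcal C=\mathbb R^3\times\mathcal U$ and $\mathcal D=\emptyset$, is pre-iISS with respect to $x^*=(1,-\lambda(1),1)$ with flow gain $\gamma_1$, but has no $C^1$ storage function for any gain. For $\gamma_1(s)=\sqrt s$, one can take $\lambda(s)=1/(1+s^2)$.*

*Proof.* We need

$$\int_0^\infty\lambda(s)\,ds<\infty,\qquad \Lambda(r):=\int_0^r\gamma_1(\lambda(s))\,ds\to\infty\quad(r\to\infty).\tag{13}$$

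Choose a decreasing sequence $s_k\in(0,2^{-k}]$ with $\gamma_1(s_k)\ge2^ks_k$. Let $\lambda=s_k$ on an interval of length $1/\gamma_1(s_k)$, and join consecutive intervals monotonically and smoothly over intervals of length one. Put $\lambda=s_1$ on $(-\infty,0]$. Then (13) holds. It also holds for the explicit pair in the statement.

*Bounds on solutions.* The quantity $|x_3-1|$ does not increase. Also $|x_2(t)|\le|x_2(0)|+2$ and $x_1(t)\ge\min\{x_1(0),0\}$. It remains to bound $x_1$ from above.

While $x_3<1$, we have $\dot x_3\ge\sqrt{|x_3|}(1-x_3)\ge0$. A solution therefore passes, in this order, through at most four phases:
$$x_3<0,\qquad x_3=0,\qquad 0<x_3<\tfrac12,\qquad x_3\ge\tfrac12 .$$
The first and third phases together last at most
$$T_*:=\int_{-\infty}^{1/2}\frac{dz}{\sqrt{|z|}\,(1-z)}<\infty,$$
and during them $\dot x_1\le1$ whenever $x_1\ge0$. In the fourth phase, $\dot x_1\le0$ whenever $x_1\ge2$.

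If the second phase has positive length, then $\dot x_3=0$ forces $x_2=0$ throughout it. Hence $u=\lambda(x_1)$ almost everywhere and $\dot x_1=1$. So during this phase $\Lambda(x_1)$ increases by exactly the energy used. Altogether,
$$x_1(t)\le\Lambda^{-1}\big(\Lambda(|x_1(0)|+T_*)+E(t)\big)+T_*+2 .$$
This proves (11).

*Zero input.* Since $\lambda>0$, the second phase has length zero. Every complete solution thus reaches the fourth phase. Then $x_3\to1$, hence $x_1\to1$, and hence $x_2\to-\lambda(1)$. The vector field is smooth near $x^*$, and its Jacobian there has eigenvalues $-1,-1,-1-\lambda(1)$. So the system is 0-input pre-GAS, and Proposition 10 gives pre-iISS.

*Nonexistence.* Let $f$ be the right side of (12). At $x=(s,0,0)$,
$$(1-\lambda(s))f(x,0)+\lambda(s)f(x,1)=(1,0,0).$$
If $V$ satisfies (6) with some flow gain $\tilde\gamma_1$, then $\partial_1V(s,0,0)\le\tilde\gamma_1(1)\lambda(s)$. By (13), $V(s,0,0)$ is bounded above for $s\ge0$. Thus $V$ is not a proper indicator. ∎

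**Remark 12.** System (12) satisfies all hypotheses of [9, Theorem 9], including convexity and covering. Hence pre-iISS implies none of the other three items of that theorem. By Theorem 8, the robustness statement [9, Theorem 13] fails too. Its proof assumes that each perturbed solution is close to an unperturbed one of no greater energy, and this is false along the $x_1$-axis in (12).

With jumps, the same phenomenon occurs for smooth maps. It persists if the dissipation inequality is required only along solutions.

**Example 13.** Let $\mathcal X=\mathbb R^2$, $\mathcal A=\{0\}$, $\mathcal U=[-1,1]$, $\lambda(s)=1/(1+s^2)$ and $\gamma_1(s)=\sqrt s$. Consider
$$\dot x=(1,\ u-\lambda(x_1)),\ \ x\in K;\qquad\quad x^+=0,\ \ x\in\mathbb R^2 .$$

To define $K$, take compact intervals $I_k\subset[1,\infty)$, $k\ge1$. Choose a piecewise constant $u_k:I_k\to\{0,1\}$ that switches so rapidly that some primitive of $u_k-\lambda$ takes all its values in $(\frac1{k+1},\frac1k)$. Let $\Gamma_k$ be the graph of this primitive. It is a trajectory for the input $u_k$, and $\int_{I_k}u_k\le\int_{I_k}\lambda+1/k$. Put
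$$R=[1,\infty)\times\{0\},\qquad K=R\cup\bigcup_k\Gamma_k .$$
The set $K$ is closed, and convexity and covering both hold.

Each flow stays in $R$ or in a single $\Gamma_k$. On $R$ it requires $u=\lambda(x_1)$, so its energy equals the increase of $\operatorname{arsinh}x_1$. After a jump the state stays at the origin. In particular, the system is 0-input pre-GAS. We make two choices of intervals.

(a) Let $I_k$ run through each interval $[l,l+1]$, $l=1,2,\dots$, infinitely often. Then (11) holds, so the system is pre-iISS. Suppose a *continuous* $V$ satisfies $V(x(t,0))\le V(x(0,0))+\int_0^t\tilde\gamma_1(|u|)$ along all solutions. Passing to the limit along the curves $\Gamma_k$ gives
$$V(l+1,0)-V(l,0)\le\tilde\gamma_1(1)\int_l^{l+1}\lambda .$$
Hence $V$ is not proper.

(b) Let $I_k=[1,k+1]$. Every solution of bounded energy is bounded, and reaches the origin if it is complete. However, for any gain, the curves $\Gamma_k$ lead arbitrarily far from a fixed compact set with uniformly bounded energy. So the system is not pre-iISS. Thus stability plus bounded-energy convergence does not characterize pre-iISS unless relaxed solutions are used.

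### B. Proof of the implication (ii)⇒(i)

By (1), we may take $\rho=\varrho\circ V$, where $\varrho\in\mathcal{PD}$ is 1-Lipschitz and $\varrho\le1$. Write $p=\varrho(V(x))$. Choose a perturbation radius $\sigma$ such that, for all $x\in\mathcal X$ and $y\in B_\sigma(x)$,

$$|V(y)-V(x)|\le \frac p4,\qquad M(y)|\nabla V(y)-\nabla V(x)|+\sigma(x)|\nabla V(x)|\le \frac p4 .\tag{14}$$

On each compact subset of $\mathcal X\setminus\mathcal A$, a small constant radius works. A partition of unity gives a continuous positive $\sigma$ on $\mathcal X\setminus\mathcal A$. We take it smaller than the distance to $\mathcal A$ and extend it by zero. Note that (14) implies $\varrho(V(y))\ge3p/4$.

Let $y\in B_\sigma(x)$, $v\in F(y,u)$ and $|w|\le\sigma(x)$. By (4), (6) and (14),
$$\langle\nabla V(x),v+w\rangle\le-\tfrac34p+\gamma_1(|u|)+\tfrac14p\big(1+\gamma_1(|u|)\big)\le-\tfrac12p+\tfrac54\gamma_1(|u|).$$
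This bound extends to all of $F_\sigma(x,u)$.

Now let $y\in B_\sigma(x)$, $g\in G(y,u)$ and $z\in B_\sigma(g)$. By (7) and (14), $V(g)\le V(x)-p/2+\gamma_2(|u|)$. Moreover $V(z)\le\phi(V(g))$, where $\phi(r):=r+\varrho(r)/4$ is increasing and $\frac54$-Lipschitz. Since $\varrho(V(x)-p/2)\le3p/2$, we obtain
$$V(z)\le\phi\big(V(x)-\tfrac12p\big)+\tfrac54\gamma_2(|u|)\le V(x)-\tfrac18p+\tfrac54\gamma_2(|u|).$$

Thus $\frac45V$ is an iISS-Lyapunov function with gain $\gamma$ for $\mathcal H_\sigma$. Lemma 6 gives (i). ∎

### C. Proof of the implication (i)⇒(vii)

Solutions of $\mathcal H$ also solve $\mathcal H_\sigma$, so $\mathcal H$ is 0-input pre-GAS.

Suppose that a relaxed solution $(x,E)$ of bounded energy escapes. Passing to a tail, we may assume that it never meets $\mathcal A$. Fix $(t,j)\in\operatorname{dom}x$. The values of $x$ up to $(t,j)$ form a compact subset of $\mathcal X\setminus\mathcal A$. For all small $\delta>0$, we have $\sigma\ge\delta$ on its $\delta$-neighborhood.

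Replace each nondegenerate flow of $x$ up to $(t,j)$ by the arc $\tilde x$ from Lemma 7. By (b), this is a flow of $\mathcal H_\sigma$. By (a), it ends within $\delta$ of the end of the original flow. If a jump follows, $\mathcal H_\sigma$ can therefore jump, with the original input, to exactly the original post-jump state.

We obtain a solution of $\mathcal H_\sigma$ that starts at $x(0,0)$, ends within $\delta$ of $x(t,j)$, and has energy at most $E(t,j)+(j+1)\delta$. Applying (5) and letting $\delta\to0$ gives
$$\alpha(\omega(x(t,j)))\le\beta(\omega(x(0,0)),0)+E(t,j).$$
The right side is bounded, which contradicts escape. ∎

### D. Proof of the implication (vii)⇒(ii)

The proof has four steps:

1. We construct a bounded function $W$ that provides strict decrease.
2. We show that relaxed solutions of bounded energy converge.
3. We deduce that a system with an energy budget is pre-GAS.
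4. We average its Lyapunov function to obtain a proper function, and add this to $W$.

#### 1) A semi-proper function with the prescribed gain

The following lemma sharpens [2, Proposition II.5] and its hybrid version in [9].

**Lemma 14.** *Let $\gamma$ be admissible and let $\mathcal H$ be 0-input pre-GAS. There are a smooth proper indicator $V_0$, a smooth bounded $\pi\in\mathcal K$, and a continuous $\rho_0\geq 0$ vanishing exactly on $\mathcal A$, such that $W:=\pi\circ V_0$ satisfies*

$$\langle\nabla W(x),v\rangle\le-\rho_0(x)+c/2\qquad\forall(v,c)\in\hat F(x),\tag{15}$$

$$W(g)-W(x)\le-\rho_0(x)+c/2\qquad\forall(g,c)\in\hat G(x).\tag{16}$$

*Proof.* Let $V_0$ be given by Lemma 5 for the 0-input system. For $k\in\mathbb Z$, choose a smooth $\theta_k:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,2^k]$, equals $1$ on $[2^{k+2},\infty)$, and has positive derivative in between. We claim that, for some $L_k>0$,

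$$\theta_k'(V_0(x))\big(\langle\nabla V_0(x),v\rangle+V_0(x)/2\big)\le L_kc\qquad\forall(v,c)\in\hat F(x),$$

$$\theta_k(V_0(g))\le\theta_k(V_0(x)/2)+L_kc\qquad\forall(g,c)\in\hat G(x).$$

The first inequality is trivial unless $2^k\le V_0(x)\le2^{k+2}$. The corresponding part of the graph of $\hat F$ is compact. By R2), the expression in parentheses is strictly negative on it when $c=0$. It is therefore negative when $c\le\delta$, for some $\delta>0$. For $c>\delta$, the left side is bounded above by a constant, hence by a multiple of $c$.

The second inequality is trivial if $V_0(x)\ge2^{k+3}$. On the compact part of the graph of $\hat G$ where $V_0(x)\le2^{k+3}$ and $c\le1$, we have
$$V_0(g)<\max\{V_0(x)/2,\ 2^k\}$$
when $c=0$. The same then holds when $c\le\delta$, for some $\delta\in(0,1)$. In that case $\theta_k(V_0(g))\le\theta_k(V_0(x)/2)$. For $c>\delta$, use $\theta_k\le1\le c/\delta$. This proves the claim.

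Choose $a_k>0$ such that $\sum_ka_kL_k\le1/2$ and $a_k\sup|\theta_k^{(i)}|\le2^{-|k|}$ for $0\le i\le|k|$. Then $\pi:=\sum_ka_k\theta_k$ is smooth and bounded, $\pi(0)=0$, and $\pi'>0$ on $(0,\infty)$. Summing the claimed inequalities with weights $a_k$ gives (15) and (16), with
$$\rho_0:=\min\big\{\tfrac12\pi'(V_0)V_0,\ \pi(V_0)-\pi(V_0/2)\big\}.\qquad∎$$

#### 2) Convergence of relaxed solutions

**Lemma 15.** *Under (vii), every relaxed solution of bounded energy is bounded, and it converges to $\mathcal A$ if it is complete.*

*Proof.* A domain with a last point is compact, so assume there is none. By (15) and (16), $W(x)-E$ does not increase. Since $E$ is monotone and bounded, $W(x)$ tends to a limit $\ell$. The solution does not escape, so $\ell<\sup\pi$. Hence $V_0(x)\to\pi^{-1}(\ell)<\infty$, and $x$ is bounded.

If $\ell>0$, then $\rho_0(x)$ is eventually bounded below by a positive constant. But (15) and (16) show that $\mathcal I_{t,j}(\rho_0(x))$ is bounded. So $\ell=0$ for a complete solution. ∎

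#### 3) The budget system

Put $\eta(x):=\max\{0,1-\omega(x)\}$. On $\mathcal X\times\mathbb R$, consider the system without inputs

$$\mathcal B:\quad\begin{cases}(\dot x,\dot b)\in\{(v,\,-c-\eta(x)b):(v,c)\in\hat F(x)\},& b\ge0,\ \hat F(x)\neq\emptyset,\\[2pt] (x^+,b^+)\in\{(g,\,(1-\eta(g))(b-c)):(g,c)\in\hat G(x),\ c\le b\}.&\end{cases}\tag{17}$$

Its jump set is the set on which the jump map is nonempty. The variable $b$ is the energy still available, and it leaks away only near $\mathcal A$. By R1), $\mathcal B$ satisfies the regularity assumptions of Lemma 5.

**Lemma 16.** *Under (vii), the set $\mathcal A\times\{0\}$ is pre-GAS for $\mathcal B$.*

*Proof.* Let $(x,b)$ be a solution with more than one point in its domain. Then $b\ge0$ throughout. Let $E$ accumulate the values of $c$ used during flows and jumps. During flows $c=-\dot b-\eta(x)b$, which is measurable. Then $(x,E)$ is a relaxed solution, and $b+E$ does not increase. Therefore
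$$0\le b\le b(0,0),\qquad E\le b(0,0),\qquad W(x)\le W(x(0,0))+b(0,0).$$
These bounds give pre-stability. Lemma 15 gives boundedness, and also $\omega(x)\to0$ for complete solutions. Along a complete solution we thus eventually have $\eta(x)\ge1/2$. From then on $\dot b\le-b/2$ and $b^+\le b/2$, so $b\to0$. ∎

#### 4) Averaging over the budget

By Lemma 5, there is a smooth proper indicator $Z$ of $\mathcal A\times\{0\}$ on $\mathcal X\times\mathbb R$ that satisfies the Lyapunov inequalities for $\mathcal B$. Using the points where $\eta$ vanishes, we get for all $b\ge0$

$$\begin{aligned}\langle\nabla_xZ(x,b),v\rangle&\le c\,\partial_bZ(x,b)&&\text{if }(v,c)\in\hat F(x),\ \omega(x)\ge1,\\ Z(g,b)&\le Z(x,b+c)&&\text{if }(g,c)\in\hat G(x),\ \omega(g)\ge1.\end{aligned}\tag{18}$$

For $k\ge1$, put
$$T_k:=2^{k+1},\qquad \ell_k:=\max\{Z(x,b):\omega(x)\le k,\ 0\le b\le T_k\}.$$
Let $\chi_k:\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\ell_k]$ and to $1$ on $[\ell_k+1,\infty)$. Define

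$$V_k(x):=\frac1{T_k}\int_0^{T_k}\chi_k(Z(x,b))\,db .\tag{19}$$

The function $V_k$ is smooth and nonnegative, and it vanishes on $\{\omega\le k\}$. Since $Z$ is proper, $V_k=1$ outside a compact set.

Let $(v,c)\in\hat F(x)$. If $\omega(x)<1$, then $\nabla V_k(x)=0$. Otherwise, (18) gives
$$\langle\nabla V_k(x),v\rangle\le\frac c{T_k}\int_0^{T_k}\frac{\partial}{\partial b}\,\chi_k(Z(x,b))\,db\le\frac c{T_k}.$$

Let $(g,c)\in\hat G(x)$. If $\omega(g)<1$, then $V_k(g)=0$. Otherwise, (18) gives
$$V_k(g)\le\frac1{T_k}\int_c^{T_k+c}\chi_k(Z(x,b))\,db\le V_k(x)+\frac c{T_k}.$$

Now set
$$V:=W+\sum_{k\ge1}V_k .$$
The sum is locally finite, so $V$ is smooth. It vanishes exactly on $\mathcal A$. It is proper, because any prescribed number of the $V_k$ equal $1$ outside a compact set. Since $\sum_k1/T_k=1/2$, the two estimates above, together with (15) and (16), yield
$$\langle\nabla V(x),v\rangle\le-\rho_0(x)+c,\qquad V(g)-V(x)\le-\rho_0(x)+c$$
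on the graphs of $\hat F$ and $\hat G$, respectively. The first inequality implies (9), hence (6). The second is (7). This completes the proof of Theorem 8. ∎

## V. Systems for Which iISS Is Sufficient

By Theorem 8, a pre-iISS system has a smooth iISS-Lyapunov function whenever its relaxed solutions can be reproduced, or approximated, by ordinary ones at the same energy. We verify this in two settings.

### A. Convex systems

The appropriate convexity condition involves velocity and energy jointly, as in Cesari's existence theory for optimal control [17]. Put
$$Q(x):=\{(v,p):\ v\in F(x,u)\text{ and }p\ge\gamma_1(|u|)\text{ for some }u\text{ with }(x,u)\in\mathcal C\}.$$

**Theorem 17.** *Suppose that every $Q(x)$ is convex, and that $\sup_{v\in F(x,u)}|v|/\gamma_1(|u|)\to0$ as $|u|\to\infty$, uniformly for $x$ in compact sets. Then $\mathcal H$ is pre-iISS with gain $\gamma$ if and only if it has a smooth iISS-Lyapunov function with gain $\gamma$.*

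*Proof.* The gain is admissible, so sufficiency follows from Theorem 8. For necessity, we show that any relaxed flow $(x,E)$ on $[0,S]$ can be replaced by a flow of $\mathcal H$ with the same endpoints and no greater energy. Then (5) excludes escape, and (vii) holds.

By the growth assumption, every point of $\overline P\setminus P$ has $(v,c)=(0,1)$. So each $(v,c)\in\hat F(x)$ has the form
$$(v,c)=\lambda_0(0,1)+\sum_{i\geq 1}\frac{\lambda_i}{1+p_i}(v_i,p_i),\qquad(v_i,p_i)\in Q(x),$$
with convex weights $\lambda_i$. Here $1-c=\sum_{i\ge1}\lambda_i/(1+p_i)$. Thus either $(v,c)=(0,1)$, or $c<1$ and $(v,c)/(1-c)\in Q(x)$.

Put $c=\dot E$ and $\vartheta(s)=\int_0^s(1-c)$, and let $s(t)=\min\{s:\vartheta(s)=t\}$. Almost everywhere on $\{c=1\}$ we have $\dot x=0$. The change of variables $t=\vartheta(s)$ therefore shows that $y(t):=x(s(t))$ is absolutely continuous on $[0,\vartheta(S)]$ and joins $x(0)$ to $x(S)$. It also shows that, with $p(t):=\frac{c}{1-c}(s(t))$,
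$$(\dot y,p)\in Q(y)\ \text{ a.e.},\qquad\int_0^{\vartheta(S)}p\,dt\le E(S)-E(0).$$
Filippov's measurable selection lemma gives an input $u$ with $(y,u)\in\mathcal C$, $\dot y\in F(y,u)$ and $\gamma_1(|u|)\le p$ almost everywhere. ∎

For input-affine flows, this yields an exact threshold.

**Corollary 18.** *Fix $\gamma_1\in\mathcal K_\infty$. Consider systems with $F(x,u)=\{f_0(x)+f_1(x)u\}$, where $f_0,f_1$ are continuous, and with convex sections $\{u:(x,u)\in\mathcal C\}$. Pre-iISS with flow gain $\gamma_1$ implies the existence of a smooth iISS-Lyapunov function for all such systems if and only if $\gamma_1(s)=O(s)$ as $s\to0$.*

*Proof.* Necessity is Theorem 11. If $\gamma_1(s)\le Ls$ on $[0,1]$, then $\gamma_1$ is dominated by
$$Ls+s^2+\int_0^s\gamma_1(r+1)\,dr .$$
This function is convex and superlinear, so Theorem 17 applies to it. ∎

### B. Lipschitz and sampled-data systems

Let $f:\mathcal X\times\mathcal U\to\mathbb R^n$ be continuous. Assume that for each compact $K\subset\mathcal X$ there is $L$ such that, for all $x,y\in K$ and $u\in\mathcal U$,

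$$|f(x,u)|\le L(1+\gamma_1(|u|)),\qquad|f(x,u)-f(y,u)|\le L(1+\gamma_1(|u|))\,|x-y|.\tag{20}$$

If $f$ is locally Lipschitz in $x$, uniformly for $u$ in compact sets, then (20) can be arranged by enlarging $\gamma_1$, just as for (4). We consider two kinds of systems with $F=\{f\}$.

- **(D)** *Differential equations:* $\mathcal C=\mathcal X\times\mathcal U$ and $\mathcal D=\emptyset$.
- **(S)** *Sampled-data systems:* $x=(z,\tau)\in\mathcal X=\mathbb R^{n-1}\times\mathbb R$, with flows for $\tau\in[0,T]$ and jumps for $\tau\in[T_0,T]$, where $0<T_0\le T$. The jump map $g$ is continuous and single-valued, and the timer obeys $\dot\tau=1$, $\tau^+=0$.

Class (S) contains the hybrid model of sampled-data loops used in [9], and it does not satisfy the covering hypothesis. To allow outputs, we include a continuous cost $q:\mathcal X\to\mathbb R_{\ge0}$. The choice $q\equiv0$ corresponds to iISS.

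**Theorem 19.** *For a system of type (D) or (S) satisfying (20), the following are equivalent.*

- *(a) For some $\alpha\in\mathcal K_\infty$ and $\beta\in\mathcal{KL}$, all solutions satisfy*
$$\alpha(\omega(x(t,j)))\le\beta(\omega(x(0,0)),t+j)+E(t,j)+\mathcal I_{t,j}(q(x)).\tag{21}$$
- *(b) There is a smooth proper indicator $V$ that satisfies (6) and (7), with $q(x)$ added to both right sides and with $\rho>0$ off $\mathcal A$.*

*Proof.* Define a system $\mathcal H'$ with scalar input $w\ge0$ by
$$F'(x,w)=\{f(x,u):(x,u)\in\mathcal C,\ \gamma_1(|u|)+q(x)=w\},$$
$$G'(x,w)=\{g(x,u):(x,u)\in\mathcal D,\ \gamma_2(|u|)+q(x)=w\},$$
with flow and jump sets on which these maps are nonempty. It satisfies the Standing Assumptions, and the gain $(\mathrm{id},\mathrm{id})$ is admissible. Statement (b) is item (ii) of Theorem 8 for $\mathcal H'$. Solutions of $\mathcal H$ give solutions of $\mathcal H'$ with energy $E+\mathcal I(q(x))$, which we call their *cost*. Hence (b) implies (a).

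Assume (a). Then $\mathcal H'$ is 0-input pre-GAS. It remains to show that no relaxed solution of $\mathcal H'$ with bounded energy escapes.

*Approximation of a flow.* Let $(x,E)$ be a relaxed flow of $\mathcal H'$ on $[0,S]$. Lemma 7 with $\delta=1/k$ gives $d_k,\tilde x_k,y_k,w_k$, and piecewise constant inputs $u_k$, such that
$$\dot{\tilde x}_k=f(y_k,u_k),\qquad w_k=\gamma_1(|u_k|)+q(y_k),\qquad\int_0^{d_k}(1+w_k)=S .$$
Take any sequences $\xi_k\to x(0)$ and $\kappa_k\to1$. Let $x_k$ solve $\dot x_k=\kappa_kf(x_k,u_k)$ with $x_k(0)=\xi_k$. While $x_k$ stays in a fixed compact neighborhood of $x([0,S])$, (20) gives
$$|\dot x_k-\dot{\tilde x}_k|\le L(1+w_k)\big(|x_k-\tilde x_k|+1/k+|\kappa_k-1|\big).$$
By Gronwall's inequality, $x_k$ exists on $[0,d_k]$ for large $k$, and $\sup|x_k-\tilde x_k|\to0$. The arc $t\mapsto x_k(t/\kappa_k)$ thus solves the original differential equation on $[0,\kappa_kd_k]$. Its endpoint tends to $x(S)$. Since $q$ is continuous and $d_k\le S$, its cost tends to $E(S)-E(0)$.

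*Type (D).* Take $\xi_k=x(0)$ and $\kappa_k=1$. Passing to the limit in (21) gives

$$\alpha(\omega(x(S)))\le\beta(\omega(x(0)),0)+E(S)-E(0),\tag{22}$$

which excludes escape.

*Type (S).* The timer component shows that $d_k\to d:=\tau(S)-\tau(0)$. If $d>0$, take $\kappa_k=d/d_k$, and any $\xi_k\to x(0)$ whose timer equals $\tau(0)$. The approximations are then flows of $\mathcal H$ whose timer ends exactly at $\tau(S)$. If $d=0$, take $\kappa_k=1$ and start the timer at $\min\{\tau(0),T-d_k\}$. In both cases (22) follows. So an escaping solution of bounded energy must jump infinitely often.

Between consecutive jumps we have $d\ge T_0>0$. We can therefore concatenate the approximating flows, using the original inputs at the jumps. Continuity of $g$ and $q$ shows that the bound (22) also holds from just after the first jump to just after any later jump. This excludes escape, and Theorem 8 gives (b). ∎

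The next statement answers the question posed after Theorem 1 of [6].

**Corollary 20.** *Consider $\dot x=f(x,u)$, $y=h(x)$, with $x\in\mathbb R^n$ and $u\in\mathbb R^m$. Let $f$ and $h$ be continuous, with $f$ locally Lipschitz in $x$ uniformly for $u$ in compact sets. Suppose the system is iIOSS, that is,*
$$\alpha(|x(t)|)\le\beta(|x(0)|,t)+\int_0^t\big(\gamma_u(|u|)+\gamma_y(|y|)\big)\,ds$$
*for some $\alpha\in\mathcal K_\infty$, $\beta\in\mathcal{KL}$, $\gamma_u,\gamma_y\in\mathcal K$ and all locally bounded inputs. Then there are a smooth, proper, positive definite $V$, and $\alpha_3\in\mathcal{PD}$, $\gamma_1\in\mathcal K_\infty$, such that*
$$\langle\nabla V(x),f(x,u)\rangle\le-\alpha_3(|x|)+\gamma_1(|u|)+\gamma_y(|h(x)|)\qquad\forall x,u .$$

*Proof.* Choose $\gamma_1\ge\gamma_u$ satisfying (20), and apply Theorem 19 with $q=\gamma_y(|h|)$. Its proof uses (21) only for piecewise constant inputs. ∎

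Some growth condition is needed if the gain is to be preserved. The following example is in the spirit of Rosier and Sontag [18].

**Example 21.** On $\mathbb R^2$, with $u\in\mathbb R$, let
$$\dot x=-x+u\,\psi(x),\qquad\psi(x)=(-|x_1|x_2,\ x_1|x_2|).$$
Along every solution, $|x_1|+|x_2|$ decays exactly like $e^{-t}$. So the system is iISS with every gain. Conditions (4) and (20) each hold precisely when $\liminf_{s\to\infty}\gamma_1(s)/s>0$.

Suppose that this limit inferior is zero and that a $C^1$ function $V$ satisfies (6). Letting $u\to\pm\infty$ along a suitable sequence gives $\langle\nabla V,\psi\rangle\equiv0$. Hence $\partial_1V=\partial_2V$ in the first quadrant and $\partial_1V=-\partial_2V$ in the fourth. It follows that $\nabla V=0$ on the positive $x_1$-axis, so $V$ is not proper. For this system, the gains of smooth iISS-Lyapunov functions are therefore exactly the admissible gains.

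## VI. Conclusions

Under the basic regularity conditions alone, a hybrid system has a smooth iISS-Lyapunov function exactly when its iISS is robust, or equivalently when its relaxation is iISS. Every admissible gain is preserved in these equivalences. Plain iISS is strictly weaker, even under the convexity and covering hypotheses of [9].

The gap closes when velocity and energy are jointly convex and the gain outgrows the velocities. It also closes for Lipschitz differential equations and sampled-data systems, with or without outputs. These conditions are only sufficient. It would be useful to find further verifiable ones for systems with state-triggered jumps.

## Appendix A: Proof of Lemma 6

Put $\mu(r):=\max\{W(x):\omega(x)\le r\}$. The function $B$ is finite and nondecreasing. By (10), $\kappa(B(r))\le\mu(r)+r$, so $B(r)\to0$ as $r\to0$. Hence $B\le\bar B$ for some $\bar B\in\mathcal K_\infty$.

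Fix a member of $\mathcal S$ and a point $(t,j)$ of its domain. Write $r=\omega(x(0,0))$ and $E=E(t,j)$, and let $a\le r$ be the minimum of $\omega(x)$ up to $(t,j)$. Applying (11) to the tail that starts at a minimizer gives
$$\omega(x(t,j))\le\bar B(\max\{a,E\}).$$

Suppose $a>E$. Then $E<r$, and so $a\le\omega(x)\le\bar B(r)$ up to $(t,j)$. Define
$$\rho_*(a,r):=\inf\{\rho(x):a\le\omega(x)\le\bar B(r)\}\in(0,\infty].$$
By (10), $(t+j)\rho_*(a,r)\le\mu(r)+r$. Thus $a\le\beta_0(r,t+j)$, where
$$\beta_0(r,s):=\sup\{a'\in(0,r]:s\,\rho_*(a',r)\le\mu(r)+r\},$$
with the conventions $\sup\emptyset=0$ and $0\cdot\infty=0$.

The function $\beta_0$ is nondecreasing in $r$, nonincreasing in $s$, and at most $r$. It tends to zero as $s\to\infty$. It therefore has a majorant $\beta\in\mathcal{KL}$. Whether or not $a>E$, we conclude that
$$\bar B^{-1}(\omega(x(t,j)))\le\beta(r,t+j)+E .\qquad∎$$

## Appendix B: Proof of Lemma 7

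Decrease $\delta$ so that the closed $\delta$-neighborhood of $x([0,S])$ lies in $\mathcal X$. Let $M_0$ bound $M$ on this neighborhood. Then $|\dot x|\le M_0$. Divide $[0,S]$ at points $s_i=ih$, where $(2M_0+1)h\le\delta/2$. Put
$$P_i:=\{(v,c):(y,v,c)\in P\text{ for some }y\text{ with }|y-x(s_i)|\le(M_0+1)h\}.$$

For $s\in[s_i,s_{i+1}]$ we have $|x(s)-x(s_i)|\le M_0h$, so $\hat F(x(s))\subset\overline{\operatorname{co}}\,P_i$. The mean of $(\dot x,\dot E)$ over this interval also lies in $\overline{\operatorname{co}}\,P_i$. It is therefore within $\delta/(2S)$ of a finite convex combination $\sum_l\lambda_l(v_l,c_l)$ of points of $P_i$. Each such point has the form
$$(v_l,c_l)=\frac{(f_l,\ \gamma_1(|u_l|))}{1+\gamma_1(|u_l|)},\qquad f_l\in F(y_l,u_l),\quad|y_l-x(s_i)|\le(M_0+1)h .$$

For each $l$ in turn, set $(y,u)=(y_l,u_l)$ and $\dot{\tilde x}=f_l$ for the time $\lambda_lh/(1+\gamma_1(|u_l|))$. This piece has displacement $\lambda_lhv_l$ and energy $\lambda_lhc_l$, and it contributes $\lambda_lh$ to $\int(1+\gamma_1(|u|))$. Concatenate the pieces over all $i$, starting from $x(0)$.

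At the end of each step, the accumulated errors in position and in energy are at most $\delta/2$. This proves (a) and (c). During step $i$,
$$|\tilde x-x(s_i)|\le\delta/2+M_0h,\qquad|y-x(s_i)|\le(M_0+1)h,$$
which proves (b). ∎
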